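\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\title[F{\o}lner sets and fibred coarse embeddings]{F{\o}lner sets and coarse geometry of marked groups:\\ Fibred coarse embeddings into arbitrary metric spaces}
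\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mimura and Sako proved that a fibred coarse embedding of a sequence of Cayley graphs of amenable groups yields equivariant coarse embeddings of the limit groups, with the same control functions, if the target is a Banach space or satisfies a unique geodesic condition. We remove all conditions on the target and sharpen the conclusion. We also replace amenability by the condition that the isoperimetric constants tend to zero, and we prove that this condition is necessary. Finally, we disprove the natural extension of their theorem to general graphs: we construct expanders whose boundary coarse groupoid is a-$\mathrm{T}$-menable, but which have no fibred coarse embedding into a Hilbert space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about passing from \emph{fibred coarse embeddings} of a sequence of graphs to \emph{equivariant coarse embeddings} of the groups that the sequence approximates. Fibred coarse embeddings are due to Chen--Wang--Yu \cite{CWY}, who used them to prove cases of the maximal coarse Baum--Connes conjecture. We work in the framework of Mimura and Sako \cite{MS}, and we start with the terminology. Let $\mathcal{G}(k)$ be the compact space of groups marked by an ordered generating $k$-tuple.

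\begin{definition}\label{def:basic}
A \emph{control pair} is a pair $(\rho,\omega)$ of non-decreasing unbounded functions $[0,\infty)\to[0,\infty)$. Let $\cM$ be a non-empty class of metric spaces.
\begin{enumerate}[$(1)$]
\item For $\bG\in\mathcal{G}(k)$, let $\CP^\sharp_\cM(\bG)$ be the set of control pairs for which there are an isometric action of $G$ on some $M\in\cM$ and a point $y\in M$ with
\[
\rho(|g|)\le d(y,gy)\le\omega(|g|)\qquad(g\in G).
\]
A set of marked groups is \emph{uniformly a-$\cM$-menable} if its members share such a pair. For Hilbert spaces one says \emph{uniformly a-$\mathrm{T}$-menable}.
\item For connected graphs $X_m$, let $\CP^\fib_\cM(\bigsqcup_mX_m)$ be the set of control pairs of fibred coarse embeddings of the disjoint union into members of $\cM$; see Definition~\ref{def:fib}.
\item The \emph{Cayley boundary} $\partial_\Cay(\bG_m)_m$ is the set of subsequential limits of $(\bG_m)_m$ in $\mathcal{G}(k)$.
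\item The \emph{isoperimetric constant} of $\bG$ is $h(\bG)=\inf\#\partial\Omega/\#\Omega$. Here $\Omega$ ranges over all non-empty finite subsets of $G$, and $\partial\Omega$ is the set of edges of $\Cay(\bG)$ leaving $\Omega$. Thus $h(\bG)=0$ exactly when $G$ is amenable; this includes finite groups.
\end{enumerate}
\end{definition}

The main theorem of \cite{MS} concerns the inclusion
\begin{equation}\tag{$*$}\label{eq:star}
\CP^\fib_\cM\Big(\bigsqcup_m\Cay(\bG_m)\Big)\ \subseteq\bigcap_{\bG_\infty\in\partial_\Cay(\bG_m)_m}\CP^\sharp_{\cF_q(\cM)}(\bG_\infty),
\end{equation}
where $\cF_q(\cM)$ consists of ultraproducts of normalized finite $\ell_q$-powers of a member of $\cM$. Mimura and Sako prove \eqref{eq:star} for finite groups $G_m$. For amenable groups they obtain a weaker inclusion, with $\cF_q(\cM)$ enlarged to a class $\mathcal{FS}_q(\cM)$ of closed convex subsets or subspaces. For this they assume either that $\cM$ consists of Banach spaces, or that $q>1$ and a unique geodesic condition holds. They also prove a converse to \eqref{eq:star}, which needs no hypothesis on the groups.

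Our first result determines the exact range of validity of \eqref{eq:star}.

\begin{theorem}[See Theorem~\ref{thm:A}]\label{thm:intro1}
Let $(\bG_m)_m$ be a sequence in $\mathcal{G}(k)$ and let $q\in(1,\infty)$. The following are equivalent.
\begin{enumerate}[$(1)$]
\item $\lim_{m\to\infty}h(\bG_m)=0$.
\item Every subsequence of $(\bG_m)_m$ satisfies \eqref{eq:star} for every class $\cM$ of metric spaces.
\end{enumerate}
The implication from $(1)$ to $(2)$ also holds for $q=1$.
\end{theorem}

The first result of this type was the characterization of a-$\mathrm{T}$-menability through box spaces by Chen--Wang--Wang \cite{CWW}; see also Finn-Sell \cite{FS}. Besides \cite{MS}, it has been extended to $L_q$-spaces by Arnt \cite{Ar}, to amenable quotients by Orzechowski \cite{Or}, and to warped cones by Sawicki--Wu \cite{SW}. Alekseev--Finn-Sell \cite{AF} extended one direction to sofic approximations. The actions obtained in these other works are on Hilbert or Banach spaces. Theorem~\ref{thm:A} covers sofic approximations as well, with arbitrary targets.

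The remaining hypothesis is that the graphs come from groups. For Hilbert spaces there is a natural candidate for a statement without it.

\begin{definition}[Willett \cite{Wi}]\label{def:asymp}
A sequence $(X_m)_m$ of finite connected graphs of bounded degree \emph{embeds asymptotically} into a Hilbert space if there are a control pair $(\rho,\omega)$ and symmetric kernels $K_m$ on $X_m$, vanishing on the diagonal, such that
\begin{itemize}
\item $\rho(d(x,x'))\le K_m(x,x')\le\omega(d(x,x'))$ for all $x,x'\in X_m$;
\item for each $r$ and all large $m$, the kernel $K_m$ is conditionally negative definite on every subset of diameter at most $r$.
\end{itemize}
\end{definition}

This property implies that the boundary coarse groupoid of the sequence is a-$\mathrm{T}$-menable \cite{Wi}, and Alekseev--Biz \cite{AB} proved the converse. A fibred coarse embedding into a Hilbert space implies both properties \cite{FS,Wi}. For Cayley graphs of finite groups, averaging the kernels shows that an asymptotic embedding makes the Cayley boundary uniformly a-$\mathrm{T}$-menable. So for these graphs the theorem of Mimura and Sako can be phrased without groups:
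\begin{quote}
\emph{a fibred coarse embedding into a Hilbert space exists if and only if the boundary coarse groupoid is a-$\mathrm{T}$-menable.}
\end{quote}
As far as we know, it has been open whether this holds for all sequences of finite graphs of bounded degree. We show that it fails already for quotients of Cayley graphs by an involution.

\begin{example}\label{ex:main}
Mark $\Gamma=\mathrm{PSL}(2,\mathbb{Z}[1/2])$ by the three elements
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For primes $p\ge5$, give $\Gamma_p=\mathrm{PSL}(2,\mathbb{F}_p)$ the induced marking. Right multiplication by $\sigma$ is an involution of $\Cay(\Gamma_p)$ that fixes no vertex. Let $Y_p=\Gamma_p/\langle\sigma\rangle$ be the quotient graph.
\end{example}

\begin{theorem}[See Theorem~\ref{thm:C}]\label{thm:intro2}
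The sequence $(Y_p)_p$ has an a-$\mathrm{T}$-menable boundary coarse groupoid, but it has no fibred coarse embedding into a Hilbert space.
\end{theorem}

\noindent\textbf{Notation and conventions.}
The underlying group of $\bG$ is $G$. We write $F_k$ for the free group on $a_1,\dots,a_k$. For $w\in F_k$, the word length of its image in $\bG$ is $|w|_\bG$. Graphs are identified with their vertex sets, and $B(x,r)$ is a closed ball. Isometries are surjective. Groups act on the left; the right actions of \cite{MS} are recovered by inversion. We write $M$ for the class $\{M\}$.

\section{Statements of the results and outline of the paper}

A \emph{Schreier graph} is a transitive $F_k$-set $X$ with the metric $d(x,x')=\min\{|w|:wx=x'\}$. Cayley graphs are examples.

\begin{definition}\label{def:folner}
The \emph{F{\o}lner boundary} of a sequence $(X_m)_m$ of Schreier graphs is the set of $\bG\in\mathcal{G}(k)$ for which there are $m_n\to\infty$ and non-empty finite sets $\Omega_n\subseteq X_{m_n}$ such that
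\begin{equation}\label{eq:folner}
\lim_{n\to\infty}\frac{\#\{x\in\Omega_n:\ wx\in\Omega_n\text{ and }d(x,wx)=|w|_\bG\}}{\#\Omega_n}=1\qquad\text{for all }w\in F_k.
\end{equation}
\end{definition}

If $(X_m)_m$ is a sofic approximation of $\bG$, then \eqref{eq:folner} holds with $\Omega_n=X_n$.

\begin{mthm}[Main Theorem]\label{thm:A}\leavevmode
\begin{enumerate}[$(i)$]
\item Let $\cM$ be any non-empty class of metric spaces and let $q\in[1,\infty)$. If $\bG$ lies in the F{\o}lner boundary of a sequence $(X_m)_m$ of Schreier graphs, then
\[
\CP^\fib_\cM\Big(\bigsqcup_mX_m\Big)\subseteq\CP^\sharp_{\cF_q(\cM)}(\bG).
\]
In particular, \eqref{eq:star} holds whenever $h(\bG_m)\to0$.
\item Suppose that $\bG_m\to\bG_\infty$ in $\mathcal{G}(k)$ and $\inf_mh(\bG_m)>0$. Put $\phi(t)=\min\{t,\sqrt{2t}\}$. For every $q\in(1,\infty)$ there is a uniformly locally finite metric space $M$ such that
\[
(\phi,\phi)\in\CP^\fib_M\Big(\bigsqcup_m\Cay(\bG_m)\Big)\qquad\text{and}\qquad(\phi,\phi)\notin\CP^\sharp_{\cF_q(M)}(\bG_\infty).
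\]
\end{enumerate}
\end{mthm}

Theorem~\ref{thm:intro1} follows by compactness of $\mathcal{G}(k)$. If the disjoint union in $(ii)$ has property~A, then \eqref{eq:star} fails even for $\cM=\ell_q$, for each $q\in[1,2]$; see Proposition~\ref{prop:A}. We do not know whether $(ii)$ has an analogue for $q=1$ without property~A.

Let $\ell_q(\cM)$ be the class of pointed $\ell_q$-products of at most countably many members of $\cM$.

\begin{mcor}\label{cor:B}
Suppose that $h(\bG_m)\to0$, and that $\cF_q(\cM)\subseteq\cM$ and $\ell_q(\cM)\subseteq\cM$ for some $q\in[1,\infty)$. Then
\[
\CP^\fib_\cM\Big(\bigsqcup_m\Cay(\bG_m)\Big)=\bigcap_{\bG_\infty\in\partial_\Cay(\bG_m)_m}\CP^\sharp_\cM(\bG_\infty).
\]
In particular, a fibred coarse embedding into $\cM$ exists exactly when the Cayley boundary is uniformly a-$\cM$-menable. This applies to each of the following classes:
\begin{enumerate}[$(1)$]
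\item Hilbert spaces; $L_q$-spaces; non-commutative $L_q$-spaces;
\item complete median metric spaces;
\item complete geodesic spaces of non-negative curvature in the sense of Alexandrov.
\end{enumerate}
\end{mcor}

For infinite amenable groups, the theorem of \cite{MS} gives actions only on subspaces of non-commutative $L_q$-spaces, and it does not apply to $(2)$ or $(3)$.

Say that a metric space $M$ \emph{satisfies the expander inequality} if, for some $q\ge1$, the following holds. For all $D$ and $\lambda>0$ there is $C$ such that
\begin{equation}\label{eq:poincare}
\frac1{(\#V)^2}\sum_{u,v\in V}d(f(u),f(v))^q\le\frac C{\#E}\sum_{\{u,v\}\in E}d(f(u),f(v))^q
\end{equation}
for every finite $D$-regular multigraph $(V,E)$ with spectral gap at least $\lambda$ and every $f\colon V\to M$. Examples are Hilbert spaces, $L_q$-spaces with $q<\infty$ \cite{Mat}, and complete $\mathrm{CAT}(0)$ spaces with Izeki--Nayatani invariant less than $1$, such as Hadamard manifolds \cite[Proposition~6.3]{IN}.

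\begin{mthm}\label{thm:C}
The graphs of Example~\ref{ex:main} have the following properties.
\begin{enumerate}[$(1)$]
\item $\bigsqcup_p\Cay(\Gamma_p)$ has a fibred coarse embedding into a Hilbert space.
\item $(Y_p)_p$ is an expander family that embeds asymptotically into a Hilbert space. Hence its boundary coarse groupoid is a-$\mathrm{T}$-menable.
\item $\bigsqcup_pY_p$ has no fibred coarse embedding into any metric space that satisfies the expander inequality.
\end{enumerate}
\end{mthm}

Like the proof in \cite{MS}, our proof of Theorem~\ref{thm:A}$(i)$ rests on Gromov's averaging trick; see \cite[Proposition~4.4]{CTV} and \cite[Section~9]{NP}. The additional ingredient is a metric version of the Kadec--Pe{\l}czy\'nski splitting \cite{KP}. For $(ii)$, we write a bounded flow of positive divergence, as in Block--Weinberger \cite{BW}, into the metric of the target. Theorem~\ref{thm:C} uses the fact that fixed points kill coarse fundamental groups, which Vigolo \cite{Vi} exploited for warped cones; see also \cite{FNL}. Kaiser \cite{Ka} showed earlier that a sofic approximation of an a-$\mathrm{T}$-menable group need not have a fibred coarse embedding into a Hilbert space. The point of Theorem~\ref{thm:C} is that $(2)$ and $(3)$ hold together.

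\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:split} the splitting of ultraproducts. We prove Theorem~\ref{thm:A}$(i)$ and Corollary~\ref{cor:B} in Section~\ref{sec:suff}, and Theorem~\ref{thm:A}$(ii)$ in Section~\ref{sec:nec}. Section~\ref{sec:ex} treats examples, including Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Marked groups and the class $\cF_q(\cM)$}
We have $\bG_m\to\bG$ in $\mathcal{G}(k)$ if and only if, for each $w\in F_k$, the equality $|w|_{\bG_m}=|w|_\bG$ holds for all large $m$. Finite marked groups are isolated points. The graph $\Cay(\bG)$ is the simple graph joining $g$ to $sg$ for each non-trivial generator $s$. Its metric is right-invariant.

For a non-empty finite set $\Omega$ with uniform probability measure $\mu$, let $L_q(\Omega;M)$ be the set of maps $\Omega\to M$ with the metric
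\[
d(z,z')=\Big(\int_\Omega d(z(x),z'(x))^q\,d\mu(x)\Big)^{1/q}.
\]
Let $\cU$ be a non-principal ultrafilter on $\mathbb{N}$. The ultraproduct $\lim_\cU(N_n,y_n)$ of pointed metric spaces consists of the sequences $(z_n)$ with $\sup_nd(z_n,y_n)<\infty$. The distance is $\lim_\cU d(z_n,z_n')$, and sequences at distance zero are identified. As in \cite{MS}, the class $\cF_q(\cM)$ consists of the spaces isometric to some
\begin{equation}\label{eq:L}
L=\lim_\cU\big(L_q(\Omega_n;M),y_n\big),\qquad M\in\cM,\quad\#\Omega_n\to\infty.
\end{equation}

\subsection{Fibred coarse embeddings and cocycles}
The following is the notion of fibred coarse embedding ``as a disjoint union'' from \cite[Subsection~3.2]{MS}, with every fibre identified with the model space. For finite graphs it agrees with that of \cite{CWY}.

\begin{definition}\label{def:fib}
A \emph{fibred coarse embedding} of $\bigsqcup_mX_m$ into $M$ with control pair $(\rho,\omega)$ is a map $s\colon\bigsqcup_mX_m\to M$ with the following property. For each $R$ and all large $m$, one can assign to each non-empty $C\subseteq X_m$ of diameter at most $R$ isometries $t_C(x)$ of $M$, $x\in C$, such that
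\begin{enumerate}[$(a)$]
\item $\rho(d(x,x'))\le d\big(t_C(x)s(x),t_C(x')s(x')\big)\le\omega(d(x,x'))$ for $x,x'\in C$;
\item $t_C(x)t_{C'}(x)^{-1}$ does not depend on $x\in C\cap C'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cocycle}
Suppose in addition that the $X_m$ are Schreier graphs. For each $R\ge1$ and all large $m$ there is a map $c\colon F_k\times X_m\to\mathrm{Isom}(M)$ such that
\begin{enumerate}[$(1)$]
\item $c(ww',x)=c(w,w'x)c(w',x)$ for all $w,w',x$;
\item $c(w,x)=\mathrm{id}$ if $|w|\le R$ and $wx=x$;
\item $\rho(d(x,wx))\le d\big(c(w,x)s(x),s(wx)\big)\le\omega(d(x,wx))$ if $|w|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d(x,x')\le R$, put $\tau(x',x)=t_C(x')^{-1}t_C(x)$. By $(b)$ this is independent of the set $C\ni x,x'$. Let $a_j$ act on $X_m\times M$ by the bijection $(x,z)\mapsto(a_jx,\tau(a_jx,x)z)$. Its inverse is given by the same formula with $a_j^{-1}$. The resulting action of $F_k$ has the form $w(x,z)=(wx,c(w,x)z)$, and $c$ satisfies $(1)$.

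If $|w|\le R$, the path from $x$ to $wx$ traced by $w$ has diameter at most $R$. The product defining $c(w,x)$ then telescopes to $\tau(wx,x)$. This gives $(2)$, and $(3)$ follows from $(a)$.
\end{proof}

\section{Key to the proof: Splitting of metric ultraproducts}\label{sec:split}

Restricting a translation to a F{\o}lner set discards a small proportion of the coordinates. The resulting maps need not be isometries, even on the ultraproduct, because a point may differ from the base point only on those coordinates. We show that such points form a direct factor.

Fix $L$ as in \eqref{eq:L}, with base point $y=[y_n]$, and let $\mu_n$ be the uniform probability measure on $\Omega_n$. For $z_n\in L_q(\Omega_n;M)$, write $|z_n|$ for the function $x\mapsto d(z_n(x),y_n(x))$.

Let $A=(A_n)$ be a sequence of subsets $A_n\subseteq\Omega_n$. Set operations on such sequences are taken termwise. For $z=[z_n]\in L$, let $z^A\in L$ be represented by the maps equal to $z_n$ on $A_n$ and to $y_n$ elsewhere. This is well defined, and
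\begin{equation}\label{eq:pyth}
d(z,z')^q=d(z^{A^c},z'^{A^c})^q+d(z^A,z'^A)^q.
\end{equation}
Call $A$ \emph{negligible} if $\lim_\cU\mu_n(A_n)=0$. Put
\begin{align*}
L_\reg&=\{z\in L:\ z^A=y\text{ for every negligible }A\},\\
L_\sing&=\{z\in L:\ z^A=z\text{ for some negligible }A\}.
\end{align*}
By \eqref{eq:pyth}, \emph{two points of $L_\reg$ coincide if they have representatives that agree outside a negligible sequence.}

\begin{proposition}\label{prop:split}
There is an isometry from $L$ onto the $\ell_q$-product $L_\reg\times L_\sing$ that sends $y$ to $(y,y)$.
\end{proposition}

\begin{proof}
Say that a negligible $A$ is \emph{adapted} to $z$ if $z^{A^c}\in L_\reg$. We first find such an $A$ for a given $z=[z_n]$. The numbers
\[
E(t)=\lim_\cU\int_{|z_n|\le t}|z_n|^q\,d\mu_n
\]
increase to a finite limit $E$ as $t\to\infty$. Let $t_n$ be the largest integer $t\in[1,n]$ with $\int_{|z_n|\le t}|z_n|^q\,d\mu_n\le E+1/t$, or $1$ if there is none. Each fixed $t$ satisfies this inequality for $\cU$-almost all $n$, so $\lim_\cU t_n=\infty$. By Markov's inequality, the sets $A_n=\{|z_n|>t_n\}$ form a negligible sequence. For every negligible $B$ and every $t$,
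\[
\lim_\cU\int_{B_n\setminus A_n}|z_n|^q\,d\mu_n\le\lim_\cU\Big(t^q\mu_n(B_n)+\int_{t<|z_n|\le t_n}|z_n|^q\,d\mu_n\Big)\le E-E(t).
\]
Letting $t\to\infty$ shows that $A$ is adapted to $z$.

If $A$ is adapted to $z$ and $B\supseteq A$ is negligible, then
\[
d(z^A,z^B)=d(z^{A^c},z^{B^c})=d\big((z^{A^c})^B,y\big)=0.
\]
In particular $B$ is adapted too. Taking unions, we see that $J(z)=(z^{A^c},z^A)$ does not depend on the adapted sequence $A$, and that any two points have a common adapted sequence. By \eqref{eq:pyth}, $J$ preserves distances.

Finally, let $u\in L_\reg$ and $v=v^A$ with $A$ negligible. Let $z$ agree with $v$ on $A$ and with $u$ outside $A$. Then $z^{A^c}=u^{A^c}=u$ and $z^A=v$. Hence $J$ is onto.
\end{proof}

\section{From fibred coarse embeddings to actions of groups in the F{\o}lner boundary}\label{sec:suff}

\begin{proof}[Proof of Theorem~\ref{thm:A}$(i)$]
Let $s$ be a fibred coarse embedding into $M\in\cM$ with control pair $(\rho,\omega)$, and take $\Omega_n\subseteq X_{m_n}$ as in \eqref{eq:folner}. After discarding finitely many $n$, Lemma~\ref{lem:cocycle} gives cocycles $c_n$ on $X_{m_n}$ with parameters $R_n\to\infty$. We replace $X_{m_n}$ and $\Omega_n$ by $n$ disjoint copies of themselves, and copy $s$ and $c_n$ accordingly. This ensures that $\#\Omega_n\to\infty$. Put $y_n=s|_{\Omega_n}$ and form $L\in\cF_q(\cM)$ as in \eqref{eq:L}.

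For $w\in F_k$, define a self-map $T_n(w)$ of $L_q(\Omega_n;M)$ by setting, whenever $wx\in\Omega_n$,
\[
(T_n(w)z)(wx)=\begin{cases}c_n(w,x)z(x)&\text{if }x\in\Omega_n,\\ s(wx)&\text{if }x\notin\Omega_n.\end{cases}
\]
This map is $1$-Lipschitz. Suppose that $R_n\ge|w|$. By Lemma~\ref{lem:cocycle}$(3)$,
\[
|T_n(w)z|(wx)\le|z|(x)+\omega(|w|)\qquad\text{if }x,wx\in\Omega_n,
\]
and $|T_n(w)z|$ vanishes on $\Omega_n\setminus w\Omega_n$. Hence the $T_n(w)$ induce a $1$-Lipschitz map $T(w)\colon L\to L$. The same estimate shows that $T(w)$ preserves $L_\reg$, because $(\Omega_n\cap w^{-1}A_n)$ is negligible whenever $(A_n)$ is.

By the cocycle identity, $T_n(w)T_n(w')z$ and $T_n(ww')z$ agree on $\Omega_n\cap w\Omega_n\cap ww'\Omega_n$. The complements of these sets are negligible by \eqref{eq:folner}. Therefore $T(w)T(w')=T(ww')$ on $L_\reg$. Also $T(e)$ is the identity. So $T$ is an action of $F_k$ on $L_\reg$ by $1$-Lipschitz maps, and hence by isometries.

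If $w$ is trivial in $G$, then $wx=x$ outside a negligible sequence, by \eqref{eq:folner}. At such points $c_n(w,x)=\mathrm{id}$ once $R_n\ge|w|$. Thus $T(w)$ is the identity on $L_\reg$, and the action factors through $G$.

For arbitrary $w$ we have
\[
d(T(w)y,y)^q=\lim_\cU\frac1{\#\Omega_n}\sum_{x\in\Omega_n\cap w^{-1}\Omega_n}d\big(c_n(w,x)s(x),s(wx)\big)^q.
\]
For large $n$ all terms are at most $\omega(|w|)^q$. Outside a negligible sequence they lie between $\rho(|w|_\bG)^q$ and $\omega(|w|_\bG)^q$. Hence $\rho(|w|_\bG)\le d(T(w)y,y)\le\omega(|w|_\bG)$.

Now let $G$ act trivially on $L_\sing$. Proposition~\ref{prop:split} gives an isometric action on the whole of $L$ with the same displacements of $y$. Thus $(\rho,\omega)\in\CP^\sharp_{\cF_q(\cM)}(\bG)$.

For the last assertion, suppose that $h(\bG_m)\to0$ and $\bG_{m_n}\to\bG_\infty$. Choose $\Omega_n\subseteq G_{m_n}$ with $\#\partial\Omega_n/\#\Omega_n\to0$. A word $w$ moves at most $|w|\,\#\partial\Omega_n$ points out of $\Omega_n$. Moreover $d(x,wx)=|w|_{\bG_{m_n}}=|w|_{\bG_\infty}$ for all $x$ once $n$ is large. So $\bG_\infty$ lies in the F{\o}lner boundary.
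\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
One inclusion follows from \eqref{eq:star}. The other follows from \cite[Theorem~A$(ii)$]{MS}, which states that, for arbitrary marked groups,
\begin{equation}\label{eq:converse}
\bigcap_{\bG_\infty\in\partial_\Cay(\bG_m)_m}\CP^\sharp_\cM(\bG_\infty)\subseteq\CP^\fib_{\ell_q(\cM)}\Big(\bigsqcup_m\Cay(\bG_m)\Big).
\end{equation}
The listed classes are closed under rescaling, $\ell_q$-products and ultraproducts. For $(1)$ see \cite{Ra} and \cite[Subsection~4.4]{MS}. For $(2)$, with $q=1$, see \cite{CDH}. For $(3)$, with $q=2$, see \cite{AKP}.
\end{proof}

\section{From uniform non-amenability to targets where averaging fails}\label{sec:nec}

In this section we prove Theorem~\ref{thm:A}$(ii)$. Fix $q\in(1,\infty)$, and suppose that $\bG_m\to\bG_\infty$ and $h(\bG_m)\ge h>0$ for all $m$. All the groups $G_m$ are infinite, and hence so is $G_\infty$.

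\subsection{Flows and twins}
A \emph{geodesic triple} in a graph is a triple $(u,v,w)$ with $d(u,v)=d(v,w)=1$ and $d(u,w)=2$. Two vertices $u,v$ are \emph{twins} if $B(u,1)=B(v,1)$. This is an equivalence relation, and each ball $B(u,1)$ is a union of twin classes. In a Cayley graph all twin classes have the same size. We need two observations.
\begin{enumerate}[(T1)]
\item No two members of a geodesic triple are twins.
\item If $u,v\in B(e,1)$ are not twins, then they belong to a geodesic triple inside $B(e,2)$.
\end{enumerate}
The first is immediate. For the second, use $(u,e,v)$ if $d(u,v)=2$. If $d(u,v)=1$, add a vertex that lies in exactly one of $B(u,1)$ and $B(v,1)$.

\begin{lemma}\label{lem:flow}
On each $G_m$ there is an antisymmetric function $\theta(u,v)\in[-1,1]$, defined for $d(u,v)\le1$, that depends only on the twin classes of $u$ and $v$ and satisfies
\[
\sum_{v\in B(u,1)}\theta(u,v)=h\qquad\text{for all }u.
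\]
\end{lemma}

\begin{proof}
For finitely supported $f\colon G_m\to\mathbb{R}$, the co-area formula gives
\[
h\sum_u|f(u)|\le\sum_{\text{edges }\{u,v\}}|f(u)-f(v)|.
\]
By the Hahn--Banach theorem, there is an antisymmetric $\theta_0$ with $|\theta_0|\le1$ and
\[
h\sum_uf(u)=\sum_{\text{edges }\{u,v\}}\theta_0(u,v)(f(u)-f(v))
\]
for all such $f$. Set $\theta_0(u,u)=0$. Taking $f=\delta_u$ gives the required identity for $\theta_0$. Let $\theta(u,v)$ be the mean of $\theta_0(u',v')$ over all twins $u'$ of $u$ and $v'$ of $v$. This preserves antisymmetry, the bound and the identity.
\end{proof}

By antisymmetry, $\theta$ vanishes on pairs of twins.

\subsection{Construction of the target}
Choose $m_0$ such that, for $m\ge m_0$, the graphs $\Cay(\bG_m)$ and $\Cay(\bG_\infty)$ have isomorphic rooted balls of radius $2$. They then have the same degree and the same size of twin classes. Since $q>1$, there is $\epsilon\in(0,1/10)$ with
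\begin{equation}\label{eq:eps}
(1-\epsilon)^q+2(4\epsilon)^q<1\le2(1-3\epsilon)^q.
\end{equation}
Choose $\eta>0$ so small that all the numbers
\[
l(u,v)=\big((1-2\epsilon)^q+\eta\,\theta(u,v)\big)^{1/q}
\]
lie in $[1-3\epsilon,1-\epsilon]$.

We build a weighted graph. Start with the graphs $\Cay(\bG_m)$, $m\ge m_0$, with edges of length $1$, and let $V$ be the set of all their vertices. Join $e_{G_m}$ to $e_{G_{m+1}}$ by an edge of length $3$. For each \emph{ordered} pair $(u,v)$ of adjacent vertices of a Cayley graph, add a new point $p_{uv}$. Join it to $u$ by an edge of length $l(u,v)$ and to $v$ by an edge of length $4\epsilon$. Let $M$ be the resulting vertex set, $d_0$ its path metric, and
\[
d=\phi\circ d_0.
\]
Since $\phi$ is concave, increasing and unbounded, $(M,d)$ is a uniformly locally finite metric space.

Because $l(u,v)+4\epsilon>1$, no shortest path has a new point in its interior. So $d_0$ is integer-valued on $V$ and restricts to the word metric on each $G_m$. Finitely many components play no role in Definition~\ref{def:fib}. Hence the inclusions $G_m\subseteq M$, with all $t_C(x)=\mathrm{id}$, show that $(\phi,\phi)\in\CP^\fib_M(\bigsqcup_m\Cay(\bG_m))$.

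For any metric space $N$ and $z,z'\in N$, put
\[
\Phi_N(z,z')=\inf_{p\in N}\big\{d(z,p)^q+2\,d(p,z')^q\big\},\qquad\Theta_N(z,z')=\Phi_N(z,z')-\Phi_N(z',z).
\]
The function $\Theta_N$ is antisymmetric and invariant under isometries, and $|\Theta_N|\le d^q$. On $L_q(\Omega;M)$ the infimum can be computed coordinatewise. It also commutes with ultraproducts, since only points $p$ with $d(z,p)\le d(z,z')$ matter. So for $L$ as in \eqref{eq:L},
\begin{equation}\label{eq:theta}
\Theta_L([z_n],[z_n'])=\lim_\cU\int_{\Omega_n}\Theta_M(z_n(x),z_n'(x))\,d\mu_n(x).
\end{equation}

\begin{lemma}\label{lem:M}
The space $M$ has the following properties.
\begin{enumerate}[$(1)$]
\item If $|d(x,x')-1|<\epsilon$, then $x$ and $x'$ are adjacent vertices of one of the Cayley graphs.
\item If $a=\max\{d(x,x'),d(x',x'')\}$, then $d(x,x'')\le2a-\frac12(a-1)_+$.
\item If $u,v$ are adjacent vertices of a Cayley graph, then $\Theta_M(u,v)=2\eta\,\theta(u,v)$.
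\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Modulo $\mathbb{Z}$, the $d_0$-distance from a new point to a point of $V$ lies in $\{4\epsilon\}\cup[-3\epsilon,-\epsilon]$. The distance between two distinct new points lies in $\{8\epsilon\}\cup[\epsilon,3\epsilon]\cup[-6\epsilon,-2\epsilon]$. All these values are at distance at least $\epsilon$ from $\mathbb{Z}$. Since $\phi(t)=t$ for $t\le2$, we get $x,x'\in V$ and $d_0(x,x')=1$.

$(2)$ We have $d(x,x'')\le\phi(2\phi^{-1}(a))$. The right-hand side equals $2a$ for $a\le1$, equals $2\sqrt a\le a+1$ for $1\le a\le2$, and equals $\sqrt2\,a$ for $a\ge2$. Each case gives the bound.

$(3)$ In the definition of $\Phi_M(u,v)$, the point $p_{uv}$ gives the value $l(u,v)^q+2(4\epsilon)^q$, which is less than $1$ by \eqref{eq:eps}. Again by \eqref{eq:eps}, any $p$ giving a value less than $1$ has $d(p,v)<1-3\epsilon$ and $d(p,u)<1$. The first inequality forces $p=v$ or $p=p_{u'v}$ for some $u'$. The second then forces $p=p_{uv}$. Hence $\Theta_M(u,v)=l(u,v)^q-l(v,u)^q=2\eta\,\theta(u,v)$.
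\end{proof}

\subsection{Absence of equivariant embeddings}

\begin{proof}[Proof of Theorem~\ref{thm:A}$(ii)$]
Suppose that $G_\infty$ acts isometrically on a space $L$ as in \eqref{eq:L}, and that $z\in L$ satisfies $d(z,gz)=\phi(|g|)$ for all $g$. Put $f(g)=g^{-1}z$, so that $d(f(g),f(g'))=\phi(d(g,g'))$.

Let $\Sigma$ be the set of neighbours of $e$ in $\Cay(\bG_\infty)$ that are not twins of $e$. It is non-empty because $G_\infty$ is infinite. It is closed under inversion because right translations preserve the twin relation. For each $g$ we have $\Theta_L(z,g^{-1}z)=\Theta_L(gz,z)=-\Theta_L(z,gz)$. Therefore
\begin{equation}\label{eq:zero}
\sum_{g\in\Sigma}\Theta_L(f(e),f(g))=0.
\end{equation}
We will show that this sum also equals $2\eta h$, which is a contradiction. Choose a representative of each $f(g)$, and let $f_n^x(g)\in M$ be the value of its $n$-th term at $x\in\Omega_n$. Below, limits are along $\cU$ and norms are those of $L_q(\mu_n)$.

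\smallskip\noindent\emph{Step 1: most coordinates preserve geodesic triples.}
Let $(g_1,g_2,g_3)$ be a geodesic triple in $\Cay(\bG_\infty)$. Consider the functions
\[
a_n(x)=d(f_n^x(g_1),f_n^x(g_2)),\quad b_n(x)=d(f_n^x(g_2),f_n^x(g_3)),\quad c_n(x)=d(f_n^x(g_1),f_n^x(g_3)).
\]
Their norms tend to $1$, $1$ and $2$, and $c_n\le a_n+b_n$. By uniform convexity of $L_q$, we get $\|a_n-b_n\|\to0$. So $\bar a_n=\max\{a_n,b_n\}$ satisfies $\|\bar a_n\|\to1$.

We use twice the inequality $\|\beta-\alpha\|^q\le\|\beta\|^q-\|\alpha\|^q$, valid for functions $0\le\alpha\le\beta$. First, it gives $\|2\bar a_n-c_n\|\to0$. Lemma~\ref{lem:M}$(2)$ then yields $\|(\bar a_n-1)_+\|\to0$, so that $\|\min\{\bar a_n,1\}\|\to1$. Second, it gives $\|1-\min\{\bar a_n,1\}\|\to0$. Altogether,
\begin{equation}\label{eq:conv}
\|a_n-1\|\to0,\qquad\|b_n-1\|\to0,\qquad\|c_n-2\|\to0.
\end{equation}
The ball $B(e,2)$ contains finitely many geodesic triples. By \eqref{eq:conv} and Lemma~\ref{lem:M}$(1)$, there is a negligible sequence $(A_n)$ such that, for $x\notin A_n$, the map $f_n^x$ sends each of them to a geodesic triple in one of the Cayley graphs.

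\smallskip\noindent\emph{Step 2: these coordinates see the whole flow.}
Let $x\notin A_n$ and $u=f_n^x(e)$. By (T1) and (T2), $u$ is a vertex of some $\Cay(\bG_m)$, and $f_n^x$ maps $\Sigma$ into the set $\Sigma_u$ of neighbours of $u$ that are not twins of $u$. Moreover, it sends non-twins in $\Sigma$ to non-twins. The sets $\Sigma$ and $\Sigma_u$ consist of the same number of twin classes, all of the same size. Hence $f_n^x$ induces a bijection between these classes. By Lemmas~\ref{lem:M}$(3)$ and~\ref{lem:flow},
\[
\sum_{g\in\Sigma}\Theta_M(f_n^x(e),f_n^x(g))=2\eta\sum_{v\in\Sigma_u}\theta(u,v)=2\eta h.
\]

For $g\in\Sigma$, the points $e$ and $g$ are consecutive members of a geodesic triple. So \eqref{eq:conv} and the bound $|\Theta_M|\le d^q$ show that the integral of $\Theta_M(f_n^x(e),f_n^x(g))$ over $A_n$ tends to zero. By \eqref{eq:theta}, the sum in \eqref{eq:zero} equals $2\eta h>0$.
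\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Sequences of non-amenable groups}

\begin{example}
Isoperimetric constants of non-amenable groups can tend to zero; compare Osin \cite{Os}. For $m\ge1$, the group
\[
H_m=\langle a,t\mid a^2,\ [a,t^jat^{-j}]\ (1\le j\le m)\rangle
\]
is an HNN extension of a finite group over proper subgroups, so it is not amenable. These groups converge to the amenable group $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{Z}$. Each F{\o}lner set of the limit can be copied to $H_m$ for large $m$, so $h(\mathbf{H}_m)\to0$. Hence Corollary~\ref{cor:B} applies to $(\mathbf{Q}_m\times\mathbf{H}_m)_m$ for every sequence of finite groups $\mathbf{Q}_m\in\mathcal{G}(k)$. For suitable $\mathbf{Q}_m$, neither the terms nor the limit are amenable.
\end{example}

The target in Section~\ref{sec:nec} was built for the purpose. Under property~A, classical targets suffice.

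\begin{proposition}\label{prop:A}
Suppose that $\bG_m\to\bG_\infty$, that $\inf_mh(\bG_m)>0$, and that $X=\bigsqcup_m\Cay(\bG_m)$ has property~$\mathrm{A}$. Then, for every $q\in[1,2]$, the inclusion \eqref{eq:star} fails for $\cM=\ell_q$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. Property~A gives $R$ and non-negative unit vectors $\xi_x\in\ell_q$, $x\in X$, such that $\|\xi_x-\xi_{x'}\|\le\epsilon$ for adjacent points and the supports are disjoint for $d(x,x')\ge R$. It also gives a coarse embedding $b\colon X\to\ell_q$, say with control pair $(\rho,\omega)$. For $t>0$, the map $\xi\oplus tb$ has the control pair given by
\[
\rho_t(r)^q=2\cdot1_{\{r\ge R\}}+t^q\rho(r)^q,\qquad\omega_t(r)^q=\min\{2,(\epsilon r)^q\}+t^q\omega(r)^q.
\]
If \eqref{eq:star} held, this pair would be realized by an action of $G_\infty$ on an $L_q$-space. There the $q$-th power of the distance is conditionally negative definite. Taking a pointwise limit as $t\to0$, we get a conditionally negative definite function $\psi$ on $G_\infty$ that is at most $\epsilon^q$ on the generators and equals $2$ outside a finite set.

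Convolution by the finitely supported function $1-\psi/2$ is then non-negative on finitely supported functions of sum zero. These are dense in $\ell_2(G_\infty)$, because $G_\infty$ is infinite. So $1-\psi/2$ is positive definite. Letting $\epsilon\to0$ shows that $G_\infty$ is amenable. But then $h(\bG_m)\to0$, a contradiction.
\end{proof}

\begin{remark}
These necessity statements concern control pairs. If one asks only for the existence of embeddings into Hilbert spaces, both behaviours occur when $\inf_mh(\bG_m)>0$. The constant sequences $F_2$ and $\mathrm{SL}(3,\mathbb{Z})$ both embed coarsely, and only the first has an a-$\mathrm{T}$-menable limit.
\end{remark}

\subsection{The graphs $Y_p$}
We use four classical facts about $\Gamma=\mathrm{PSL}(2,\mathbb{Z}[1/2])$.
\begin{enumerate}[(G1)]
\item $\Gamma$ is finitely presented \cite[II.1.4]{Se}.
\item $\Gamma$ is a-$\mathrm{T}$-menable, being discrete in $\mathrm{PSL}(2,\mathbb{R})\times\mathrm{PSL}(2,\mathbb{Q}_2)$; see \cite{CCJJV}.
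\item Every non-trivial normal subgroup of a finite index subgroup of $\Gamma$ has finite index. This is a case of Margulis's normal subgroup theorem \cite[Chapter~VIII]{Mar}.
\item The Schreier multigraphs $\Gamma/H$, over all subgroups $H$ of finite index, have a uniform spectral gap. This follows from the congruence subgroup property \cite{Me} and Selberg's theorem; see \cite[Chapter~4]{Lu}.
\end{enumerate}

A non-trivial element of $\Gamma$ becomes trivial in only finitely many $\Gamma_p$, so $\Gamma_p\to\Gamma$ in $\mathcal{G}(3)$. Thus Theorem~\ref{thm:C}$(1)$ follows from (G2) and \eqref{eq:converse}. By (G4), the $Y_p$ are expanders. Write $\bar x=\{x,x\sigma\}\in Y_p$ for $x\in\Gamma_p$. Then $d(\bar x,\bar y)=\min\{d(x,y),d(x,y\sigma)\}$.

\begin{lemma}\label{lem:sofic}
For each $\gamma\in\Gamma$, the proportion of $\bar x\in Y_p$ with $d(\bar x,\gamma\bar x)=|\gamma|$ tends to $1$.
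\end{lemma}

\begin{proof}
A non-trivial $g\in\Gamma_p$ fixes $\bar x$ only if $g=x\sigma x^{-1}$. The conjugates of $\sigma$ by the $p$ upper unitriangular matrices are distinct, so $g$ fixes at most a fraction $1/p$ of $Y_p$. Apply this to the finitely many elements $g=\gamma'^{-1}\gamma$ with $|\gamma'|<|\gamma|$.
\end{proof}

\subsection{Construction of an asymptotic embedding}

\begin{proof}[Proof of Theorem~\ref{thm:C}$(2)$]
Take a proper isometric action of $\Gamma$ on a Hilbert space and put $\ell(g)=\|g\cdot0\|$. This function is symmetric and subadditive, and it has finite sublevel sets. By Schoenberg's theorem, $\ell^{1/2}$ is conditionally negative definite. Choose $\kappa>0$ and a non-decreasing unbounded $\rho_0\ge0$ with $\rho_0(|g|)\le\ell(g)\le\kappa|g|$. For $x,y\in\Gamma_p$, put
\[
\delta(x,y)=\min\{\ell(g):g\in\Gamma,\ gx=y\},\qquad\psi=\delta^{1/2}.
\]
Then $\delta$ is a right-invariant pseudo-metric with $\rho_0\circ d\le\delta\le\kappa d$. For fixed $g$, only finitely many $g'$ have $\ell(g')<\ell(g)$. Hence $\delta(x,gx)=\ell(g)$ for all $x$ once $p$ is large. It follows that
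\begin{equation}\label{eq:local}
\text{for each $R$ and all large $p$, $\psi$ is conditionally negative definite on all $R$-balls of $\Gamma_p$.}
\end{equation}

Define
\[
K(\bar x,\bar y)=\psi(x,y)+\psi(x,y\sigma)-\tfrac12\psi(x,x\sigma)-\tfrac12\psi(y,y\sigma).
\]
This is the formula for the energy distance \cite{SR} between the uniform measures on $\bar x$ and $\bar y$. By right-invariance, $K$ is a well-defined symmetric kernel on $Y_p$ that vanishes on the diagonal. We show that $K_p=K+1_{\{\bar x\ne\bar y\}}$ satisfies Definition~\ref{def:asymp}.

\smallskip\noindent\emph{Control.}
Choose representatives with $a=\delta(x,y)\le b=\delta(x,y\sigma)$. Both $\delta(x,x\sigma)$ and $\delta(y,y\sigma)$ lie in $[b-a,b+a]$. Therefore
\[
(2-\sqrt2)\sqrt a\le\sqrt a+\sqrt b-\sqrt{a+b}\le K(\bar x,\bar y)\le\sqrt a+\sqrt b-\sqrt{b-a}\le2\sqrt a.
\]
Since $\rho_0(d(\bar x,\bar y))\le a\le\kappa\,d(\bar x,\bar y)$, this gives a control pair for $K_p$ independent of $p$.

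\smallskip\noindent\emph{Local negativity.}
Fix $r$, and let $N$ be the size of the $r$-ball in $\Gamma$. Choose $T>2r$ with $2\kappa r/\sqrt{\rho_0(T-2r)}\le1/N$. Let $\bar x_1,\dots,\bar x_n$ be distinct points forming a set of diameter at most $r$. Then $n\le N$, and we may choose the representatives in $B(x_1,r)$. Let $\lambda_i$ be real numbers with sum zero. The quadratic form of $1_{\{\bar x\neq\bar y\}}$ at $(\lambda_i)$ equals $-\sum_i\lambda_i^2$. So it suffices to prove, for $p$ large depending only on $r$, that
\[
Q:=\sum_{i,j}\lambda_i\lambda_jK(\bar x_i,\bar x_j)\le\sum_i\lambda_i^2.
\]

Suppose first that $d(x_1,x_1\sigma)\le T$. Then all $x_i$ and $x_i\sigma$ lie in $B(x_1,T+r)$. The last two terms of $K$ do not contribute to $Q$, so \eqref{eq:local} gives
\[
Q=\frac12\sum_{i,j}\ \sum_{\alpha,\beta\in\{0,1\}}\lambda_i\lambda_j\,\psi(x_i\sigma^\alpha,x_j\sigma^\beta)\le0.
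\]

Suppose now that $d(x_1,x_1\sigma)>T$. Then $\delta(x_i,x_j\sigma)\ge\rho_0(T-2r)$ for all $i,j$. Moreover, $\delta(x_i,x_j\sigma)$ differs from each of $\delta(x_i,x_i\sigma)$ and $\delta(x_j,x_j\sigma)$ by at most $2\kappa r$. Taking square roots, we obtain
\[
|K(\bar x_i,\bar x_j)-\psi(x_i,x_j)|\le\frac{2\kappa r}{\sqrt{\rho_0(T-2r)}}\le\frac1N.
\]
By \eqref{eq:local} and the Cauchy--Schwarz inequality, $Q\le\frac1N(\sum_i|\lambda_i|)^2\le\sum_i\lambda_i^2$.
\end{proof}

\subsection{Finite holonomy and the absence of fibred coarse embeddings}

\begin{proof}[Proof of Theorem~\ref{thm:C}$(3)$]
Suppose that $M$ satisfies the expander inequality, and that $s$ is a fibred coarse embedding of $\bigsqcup_pY_p$ into $M$ with control pair $(\rho,\omega)$. By (G4), there are $q$ and $C$ such that \eqref{eq:poincare} holds on all finite Schreier multigraphs of $\Gamma$.

Fix $\gamma\in\Gamma$. By (G1), we may choose $R\ge\max\{1,|\gamma|\}$ such that $\Gamma$ is defined by relators of length at most $R$. For large $p$, let $c$ be the cocycle on $Y_p$ from Lemma~\ref{lem:cocycle}. By part $(2)$ of that lemma, each relator acts trivially on $Y_p\times M$ under $w(\bar x,z)=(w\bar x,c(w,\bar x)z)$. Hence $c$ descends to a cocycle on $\Gamma\times Y_p$.

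Let $o=\bar e$, and let $H\le\Gamma$ be its stabilizer. The map $g\mapsto c(g,o)$ is a homomorphism $H\to\mathrm{Isom}(M)$. The generator $\sigma$ fixes $o$, so it lies in the kernel $H_0$, again by Lemma~\ref{lem:cocycle}$(2)$. By (G3), \emph{the subgroup $H_0$ has finite index in $\Gamma$.} Define
\[
f\colon\Gamma/H_0\to M,\qquad f(gH_0)=c(g,o)^{-1}s(go).
\]
The cocycle identity shows that $f$ is well defined, and that for all $g,g'\in\Gamma$,
\begin{equation}\label{eq:dev}
d\big(f(gH_0),f(g'gH_0)\big)=d\big(c(g',go)s(go),s(g'go)\big).
\end{equation}
In particular, $f$ sends adjacent vertices to points at distance at most $\omega(1)$. By the triangle inequality through a uniformly chosen third vertex, and by \eqref{eq:poincare}, the mean of $d(f(v),f(\gamma v))^q$ over $v\in\Gamma/H_0$ is at most $2^qC\omega(1)^q$.

On the other hand, the map $\Gamma/H_0\to Y_p$ has fibres of equal size. For large $p$, Lemma~\ref{lem:sofic}, Lemma~\ref{lem:cocycle}$(3)$ and \eqref{eq:dev} give $d(f(v),f(\gamma v))\ge\rho(|\gamma|)$ for at least half of all $v$. Therefore
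\[
\rho(|\gamma|)^q\le2^{q+1}C\omega(1)^q.
\]
The right-hand side does not depend on $\gamma$. This contradicts the unboundedness of $\rho$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:C} also shows that fibred coarse embeddability into a Hilbert space does not pass to quotients by isometric involutions. Definition~\ref{def:asymp} makes sense for infinite graphs too, and we leave open whether it implies fibred coarse embeddability for Cayley graphs of uniformly non-amenable groups.
\end{remark}

\end{document}
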